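\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Socle series and rigidity of projective tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}
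Let $U_q$ be Lusztig's quantum group at a complex root of unity of odd order.
We give a short proof of the theorem of Andersen and Kaneda that the regular projective
tilting modules for $U_q$ are rigid, and we recover their Loewy length. The proof rests on an
explicit formula for the socle series of $\theta M$, where $\theta$ is a wall-crossing functor
which kills the socle of $M$. Apart from textbook facts it uses only the irreducible character
formula, in Vogan's form. It needs neither the rigidity of Weyl modules nor a Koszul grading.

\noindent {17B37, 20G05}

\section{Introduction}

The subject of this paper is the main theorem of Andersen and Kaneda in \cite{AK}
(Theorem 3.26 there). It says that for a quantum group at a complex root of unity the radical
series and the socle series of a regular indecomposable projective tilting module coincide. We give a direct
proof of this theorem under the same hypotheses, see Theorem \ref{main}. Afterwards we
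check that the Loewy length is $2N+1$, where $N$ is the number of positive roots.

The proof in \cite{AK} has four stages. First the Loewy lengths of projective modules and of
Weyl modules are found. Then Weyl modules lying deep inside the dominant chamber are shown to be rigid,
one composition factor at a time. For the passage from these to tilting modules the reader is
referred to \cite{AK89}. Finally the depth condition is removed by means of the quantum Frobenius
homomorphism and two tensor product theorems. A second known route starts from a Koszul grading on
the block, see \cite{ABG} and, for the small quantum group, \cite{AJS}. One then applies
\cite[Proposition 2.4.1]{BGS}, by which a graded module with simple head and simple socle is rigid
(compare \cite{Co} for category $\mathcal O$). This last step is brief, but the work has been moved into
the construction of the grading and the proof of its Koszulity.

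We use none of these results. The one deep fact which we take over from the
literature is the one on which \cite{AK} is based as well: a wall-crossing functor $\theta$
takes a simple module to zero or to a module of Loewy length $3$. This is Vogan's form of
Lusztig's character formula.

Our argument runs as follows. A selfdual module is rigid precisely when its
socle layers form a palindrome. If $\theta$ kills the socle of $M$, then the socle
series of $\theta M$ can be written down in terms of that of $M$, and the resulting operation on layers
takes palindromes to palindromes. This reduces the theorem to the smallest projective module.
The generating function of the layers of that module solves a system of linear equations.
The system is unchanged when the order of the layers is reversed, and a solution is determined by its term of
highest weight. Hence these layers form a palindrome too.

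Several of the ideas involved are old. The study of Loewy series through wall crossing
and Vogan's conjecture was developed for category $\mathcal O$ by Irving \cite{I85}, \cite{I88} and by
Irving and Shelton \cite{IS}. The bound $ll(\theta M)\le ll(M)+2$, which we reprove, is
Irving's, and so is the idea of letting wall crossings act on filtered modules \cite{I90}.
Section 3.3 should be seen as an explicit version of that idea, and we claim no priority for it.
Hazi \cite{H} has used wall crossing to study semisimple filtrations with symmetric layers on quantum
tilting modules, and we borrow the word `balanced' from him. His work relies on \cite{AK}, and his filtrations
need not be socle series. Our operators $\Theta_s$ are of the kind attached to $W$-graphs in
\cite{KL79}, and Lemma \ref{landrock} is Landrock's reciprocity \cite{La}. The induction over alcoves
in Section 3.5 is the one by which Loewy lengths are found in \cite[Theorem 3.17]{AK}, and the lower bound
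in Section 3.6 follows \cite[3.7--3.9]{AK}. What we believe to be new is the deduction of
rigidity from the socle formula, reciprocity and the uniqueness statement in Lemma \ref{unique}.
The results of \cite{AK} on Weyl modules and on the modular case are not treated here.

Section 2 fixes notation and gives a criterion for rigidity. The proof occupies
Section 3, and Section 4 illustrates its main step in type $B_2$.

\section{Notation and a criterion for rigidity}

\subsection{Roots, weights and alcoves}
Let $R$ be a finite root system with positive roots $R^+$, and put $N=\# R^+$. We write $X$ for the weight
lattice, $X^+$ for the dominant weights, $\rho$ for the half sum of $R^+$, and $w_0$ for the longest element
of the Weyl group $W$. Fix an odd positive integer $l$, prime to $3$ if $R$ has a component of type $G_2$.

The affine Weyl group $W_l=l\Z R\rtimes W$ acts on $X\otimes\mathbb R$ by $w\cdot x=w(x+\rho)-\rho$.
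It permutes the alcoves simply transitively. The bottom alcove $C$ is given by
$0<\langle x+\rho,\alpha^\vee\rangle<l$ for all $\alpha\in R^+$, and $S_l$ is the set of reflections in its walls.
For $A=w\cdot C$ and $s\in S_l$ we put $As=ws\cdot C$. We write $As>A$ if $As$ lies on the
positive side of the common wall, and $As<A$ otherwise.

Let $\cA^+$ be the set of dominant alcoves, and for $A\in\cA^+$ let $d(A)$ be the number of reflecting
hyperplanes between $C$ and $A$. If $A\in \cA^+$ and $As>A$, then $As\in\cA^+$ and $d(As)=d(A)+1$. We set
\[
\cA^{++}=\{A+l\rho\mid A\in\cA^+\},\qquad A^+=C+l\rho,\qquad A^-=w_0\cdot C+l\rho .
\]

\subsection{The quantum group}
Let $U_q$ be the divided power quantum group attached to $R$ at a root of unity $q\in\C$ of order $l$, and let
$\cC_q$ be its category of finite dimensional modules of type $\mathbf 1$. This category has an exact
contravariant duality fixing every simple module, and `selfdual' refers to this duality.

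We fix a weight $\lambda\in C\cap X$. (If there is none, then there are no regular weights and nothing is to be proved.)
All modules below belong to the block $\cB_\lambda\subset\cC_q$ corresponding to the orbit $W_l\cdot\lambda$.
For $A\in\cA^+$ we denote by $L_q(A)$, $\Delta_q(A)$, $\nabla_q(A)$ and $T_q(A)$ the simple, Weyl, dual Weyl and
indecomposable tilting module in $\cB_\lambda$ with highest weight in $A$. The module $T_q(A)$ is selfdual,
has $\Delta_q(A)$ as a submodule and has $\nabla_q(A)$ as a quotient.

We need two standard consequences of the strong linkage principle, see \cite{APW}, \cite{A03} and
\cite[II.6, II.E, II.H]{RAG}.
\begin{enumerate}
\item[(L1)] $L_q(A)$ occurs exactly once in $\nabla_q(A)$ and in $T_q(A)$. Every other composition factor $L_q(B)$
of these modules has $d(B)<d(A)$.
\item[(L2)] $\Ext^1(L_q(A),L_q(B))=0$ if $d(A)=d(B)$, in particular if $A=B$.
\end{enumerate}

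\subsection{Rigid and balanced modules}
We write $\rad^iM$ and $\soc^jM$ for the terms of the radical and socle series of $M$, where $\soc^jM=0$ for $j\le0$.
The layers are $\rad_iM=\rad^iM/\rad^{i+1}M$ and $\soc_jM=\soc^jM/\soc^{j-1}M$, and $ll(M)$ is the Loewy length.
One always has $\rad^iM\subset\soc^{ll(M)-i}M$, and $M$ is \emph{rigid} if equality holds for all $i$.

Let $K$ be the Grothendieck group of $\cB_\lambda$ with scalars extended to $\Z[t,t^{-1}]$. We write its elements as
$x=\sum_{A\in\cA^+}x_A[L_q(A)]$ and put $x_A=0$ for $A\notin\cA^+$. Replacing $t$ by $t^{-1}$ in all coefficients
gives an involution $x\mapsto\bar x$. We record the socle layers of $M$ in
\[
\ch_tM=\sum_j t^j\,[\soc_jM]\in K .
\]

\begin{defn}
Let $m$ be a positive integer. A module $M$ is \emph{$m$-balanced} if $t^{-m}\ch_tM$ is fixed by $x\mapsto\bar x$,
i.e., if $\soc_jM\simeq\soc_{2m-j}M$ for all $j$.
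\end{defn}

\begin{lemma}\label{criterion}
A non-zero selfdual module $M$ is $m$-balanced if and only if
\begin{equation}\label{rigid}
\rad^iM=\soc^{2m-1-i}M\quad\text{for all } i\ge 0.
\end{equation}
In that case $M$ is rigid of Loewy length $2m-1$, and every non-zero selfdual summand of $M$ is $m$-balanced.
\end{lemma}

\begin{proof}
Each of the two conditions forces $ll(M)=2m-1$, so we may assume this. Then the left side of \eqref{rigid} is contained in
the right side. Hence \eqref{rigid} holds if and only if $\rad_iM\simeq\soc_{2m-1-i}M$ for all $i$. By selfduality
$\rad_iM\simeq\soc_{i+1}M$, and the equivalence follows. Finally, \eqref{rigid} is inherited by direct summands.
\end{proof}

\section{Loewy structure of projective modules}

\subsection{Projective modules}
The category $\cC_q$ has enough projectives. If $\nu=\nu^0+l\nu^1\in X^+$ with $\nu^0$ restricted, then the
indecomposable tilting module of highest weight $2(l-1)\rho+w_0\nu^0+l\nu^1$ is both the projective cover and the injective hull
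of the simple module of highest weight $\nu$, see \cite[5.8]{A92}. For our block this says the following.

\begin{prop}\label{proj}
The indecomposable projectives in $\cB_\lambda$ are the $T_q(A)$ with $A\in\cA^{++}$. Each has a simple socle,
isomorphic to its head. For $T_q(A^+)$ this simple module is $L_q(A^-)$.
\end{prop}

In particular all projectives are selfdual. For a projective $Q$ let $\langle Q,-\rangle$ be the
$\Z[t,t^{-1}]$-linear form on $K$ with $\langle Q,[M]\rangle=\dim\Hom(Q,M)$. If $Q$ is indecomposable, this form
picks out the coefficient of $[\soc Q]$.

\begin{lemma}\label{landrock}
If $P$ and $Q$ are projective, then $\langle Q,\ch_tP\rangle=\langle P,\ch_tQ\rangle$.
\end{lemma}

\begin{proof}
The space $\Hom(Q,\soc^jP)$ consists of the maps $Q\to P$ whose image has Loewy length at most $j$. Duality
therefore identifies it with $\Hom(P,\soc^jQ)$. Now subtract the dimensions for $j-1$ from those for $j$.
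\end{proof}

\subsection{Wall crossings}
Let $s\in S_l$ and let $\mu$ be a weight in the interior of the corresponding wall of $C$. The translation functors
$T_\lambda^\mu$ and $T_\mu^\lambda$ are exact and adjoint to each other on both sides. So
$\theta_s=T_\mu^\lambda T_\lambda^\mu$ is exact and selfadjoint, it preserves projectives, and we have adjunction morphisms
\[
\eta:M\to\theta_sM,\qquad \varepsilon:\theta_sM\to M,
\]
natural in $M$. Both correspond to the identity of $T_\lambda^\mu M$, so both are non-zero when $\theta_sM\ne0$.
The next proposition is part of the translation principle, see \cite[Section 8]{APW} and \cite[II.7]{RAG}.

\begin{prop}\label{transl}
Let $A\in\cA^+$ and $s\in S_l$.
\begin{enumerate}
\item[i)] If $As<A$, then $\theta_sL_q(A)=0$. If $As\notin\cA^+$, then also $\theta_s\nabla_q(A)=0$.
\item[ii)] If $As>A$, then the head and the socle of $\theta_sL_q(A)$ are isomorphic to $L_q(A)$. Moreover
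$\theta_s\nabla_q(A)\simeq\theta_s\nabla_q(As)$, and there is an exact sequence
$0\to\nabla_q(A)\to\theta_s\nabla_q(A)\to\nabla_q(As)\to0$.
\end{enumerate}
\end{prop}

Lusztig's character formula for $U_q$ is a theorem by \cite{KL}, \cite{L94} and \cite{KT}, see also \cite{ABG}.
We use it in the following equivalent form, for which see \cite{A86}, \cite{CPS} and \cite[II.C]{RAG}.

\begin{thm}\label{vogan}
Let $A\in\cA^+$ and $As>A$. Then $\theta_sL_q(A)$ has Loewy length $3$.
\end{thm}

Everything from here on will be proved. We drop the index $s$ when only one reflection is involved.

For a semisimple module $V$ let $V'$ be the sum of those simple submodules which are not killed by $\theta$.
Proposition \ref{transl} and Theorem \ref{vogan}, applied to each simple summand of $V$, give
\begin{equation}\label{ss}
\begin{gathered}
\Ker(\varepsilon:\theta V\to V)=\rad\theta V,\qquad \eta V=\soc\theta V=\rad^2\theta V,\\
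\hd\theta V\simeq\soc\theta V\simeq V'.
\end{gathered}
\end{equation}
This implies for an arbitrary module $M$ that
\begin{equation}\label{two}
\varepsilon\eta M\subset\rad^2M .
\end{equation}
Indeed, by naturality we may assume that $M$ is the projective cover of a simple module $L$. By \eqref{ss} the map
$\varepsilon\eta$ vanishes on $L$, so it sends $M$ into $\rad M$. The induced map $M\to\rad_1M$ is zero because
$\Ext^1(L,L)=0$.

Define a $\Z[t,t^{-1}]$-linear operator $\Theta=\Theta_s$ on $K$ by
\[
\Theta[V]=[\theta V]+(t+t^{-1}-2)[V']\qquad\text{for $V$ semisimple.}
\]
It commutes with $x\mapsto\bar x$, it specializes to $\theta$ at $t=1$, and it kills $[L_q(A)]$ if $As<A$.

\begin{lemma}\label{triang}
Let $A\in\cA^+$ and $As>A$. Then
\[
\Theta_s[L_q(A)]=(t+t^{-1})[L_q(A)]+[L_q(As)]+\sum_Bc_B[L_q(B)],
\]
where $c_B\in\N$ and the sum runs over alcoves with $Bs<B$ and $d(B)<d(A)$.
\end{lemma}

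\begin{proof}
Put $L=L_q(A)$ and $H=\rad_1\theta L$. Then $[\theta L]=2[L]+[H]$ and $\Theta[L]=(t+t^{-1})[L]+[H]$.
On the Grothendieck group we have $\theta^2=2\theta$, as one sees on the classes of dual Weyl modules. So $\theta H=0$,
i.e., all factors $L_q(B)$ of $H$ have $Bs<B$. They extend $L$, so $d(B)\ne d(A)$ by (L2). Since
$\theta L\subset\theta\nabla_q(A)$, Proposition \ref{transl} and (L1) now give $d(B)<d(A)$, except for at most one
copy of $L_q(As)$. This bound also shows that $L_q(As)$ does not occur in $\theta L_q(D)$ when $d(D)<d(A)$.
As it does occur in $\theta\nabla_q(A)$, it must occur in $\theta L$.
\end{proof}

\subsection{Socle series under wall crossing}
Fix $s\in S_l$ and a module $M$. Write $M_j=\soc^jM$ and $V_j=M_j/M_{j-1}$, and regard $\theta M_j$ as a submodule of
$\theta M$. We define an increasing filtration of $\theta M$ by
\[
F_j=(\eta M_{j+1}+\theta M_j)\cap\varepsilon^{-1}(M_{j-1}).
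\]
Note that $F_{-1}=0$ and that $F_j=\theta M$ for $j>ll(M)$.

\begin{lemma}\label{filt}
The quotients $F_j/F_{j-1}$ are semisimple, and
\[
\sum_jt^j\,[F_j/F_{j-1}]=\Theta\ch_tM.
\]
In particular $ll(\theta M)\le ll(M)+2$.
\end{lemma}

\begin{proof}
Put $G_j=\theta M_j\cap\varepsilon^{-1}(M_{j-1})$. By \eqref{ss} this is the preimage of $\rad\theta V_j$ under
$\theta M_j\to\theta V_j$. By \eqref{two} we have $\varepsilon\eta M_{j+1}\subset M_{j-1}$, and hence
\[
F_j=\eta M_{j+1}+G_j .
\]
The radical of $\eta M_{j+1}$ lies in $\eta M_j$. The image of $\rad G_j$ in $\theta V_j$ is $\rad^2\theta V_j=\eta V_j$.
Therefore $\rad F_j\subset\eta M_j+\theta M_{j-1}$. Also $\varepsilon(\rad F_j)\subset\rad M_{j-1}\subset M_{j-2}$.
Together these inclusions say that $\rad F_j\subset F_{j-1}$.

Next, $F_j\cap\theta M_j=G_j$ has class $[\theta M_j]-[V_j']$, and the image of $F_j$ in $\theta M/\theta M_j$ is
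$\eta V_{j+1}\simeq V_{j+1}'$. Thus $[F_j]=[\theta M_j]-[V'_j]+[V'_{j+1}]$, and
\[
[F_j/F_{j-1}]=[\theta V_j]+[V'_{j+1}]-2[V'_j]+[V'_{j-1}].
\]
Multiply by $t^j$ and sum over $j$.
\end{proof}

\begin{prop}\label{socle}
Suppose $\theta(\soc M)=0$. Then $\soc^j\theta M=F_j$ for all $j$. Consequently $\ch_t\theta M=\Theta\ch_tM$.
\end{prop}

\begin{proof}
Put $Z_j=\soc^j\theta M$. We have $F_0\subset\theta M_1=0$, so Lemma \ref{filt} gives $F_j\subset Z_j$.

For the other inclusion let $Y$ be any module. A simple submodule $E$ of $\theta Y$ satisfies
$\Hom(\theta E,Y)\ne0$. So $\theta E\neq 0$, and $E$ does not embed into $M$. Hence
\begin{equation}\label{kill}
\text{every homomorphism $\theta Y\to M$ vanishes on $\soc\theta Y$.}
\end{equation}
Applying this to $\varepsilon:\theta M\to M$ we get $\varepsilon Z_j\subset M_{j-1}$.

Next we apply it to the map $\theta Z_j\to M$ adjoint to the inclusion $Z_j\subset\theta M$. By Lemma \ref{filt} we have
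$ll(\theta Z_j)\le j+2$, so by \eqref{kill} the image of this map lies in $M_{j+1}$. By adjointness
$Z_j\subset\theta M_{j+1}$. In the same way $Z_{j-1}\subset\theta M_j$. The image of $Z_j$ in $\theta V_{j+1}$ is therefore a
quotient of $Z_j/Z_{j-1}$. Being semisimple, it lies in $\soc\theta V_{j+1}=\eta V_{j+1}$. Thus
$Z_j\subset\eta M_{j+1}+\theta M_j$, and we have shown that $Z_j\subset F_j$.
\end{proof}

For projective modules the opposite case follows by reciprocity.

\begin{cor}\label{eigen}
Let $P$ be an indecomposable projective module with $\theta(\soc P)\ne0$. Then $\Theta\ch_tP=(t+t^{-1})\ch_tP$.
\end{cor}

\begin{proof}
Let $Q$ be an indecomposable projective. For all $x\in K$ we have
\[
\langle Q,\Theta x\rangle=
\begin{cases}
(t+t^{-1})\langle Q,x\rangle&\text{if }\theta(\soc Q)\ne0,\\
\langle\theta Q,x\rangle&\text{if }\theta(\soc Q)=0.
\end{cases}
\]
The first line follows from Lemma \ref{triang}, the second from the definition of $\Theta$ and adjointness.
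We must show that $\langle Q,\Theta\ch_tP\rangle=(t+t^{-1})\langle Q,\ch_tP\rangle$, and by the first line we may assume
$\theta(\soc Q)=0$. Then Lemma \ref{landrock} and Proposition \ref{socle} give
\[
\langle Q,\Theta\ch_tP\rangle=\langle\theta Q,\ch_tP\rangle=\langle P,\ch_t\theta Q\rangle=\langle P,\Theta\ch_tQ\rangle .
\]
By the first line, applied to $P$, the last term is $(t+t^{-1})\langle P,\ch_tQ\rangle$. Now use Lemma \ref{landrock} again.
\end{proof}

\subsection{The smallest projective module}
Let $S^+\subset S_l$ label the walls of $A^+$ which pass through $(l-1)\rho$. So the alcoves $A^+s$ with $s\in S^+$ are
the $s_\alpha\cdot C+l\rho$ with $\alpha$ simple. The alcoves around $(l-1)\rho$ are conjugate under the stabilizer of this
point in $W_l$, so in each of them the walls through $(l-1)\rho$ are labelled by $S^+$. In particular $A^-s>A^-$ for all $s\in S^+$.

We consider the following system of equations for $y\in K$:
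\begin{equation}\label{system}
\Theta_sy=(t+t^{-1})y\quad\text{for all }s\in S^+ .
\end{equation}

\begin{lemma}\label{unique}
If $y$ solves \eqref{system} and $y_A=0$ whenever $d(A)\ge d(A^+)$, then $y=0$.
\end{lemma}

\begin{proof}
Suppose $y\neq 0$, and choose $A$ with $y_A\ne0$ and $d(A)$ maximal. Let $s\in S^+$. If $D\in\cA^+$ satisfies $Ds<D$ and
$d(D)\ge d(A)$, then by Lemma \ref{triang} the coefficient of $[L_q(D)]$ in $\Theta_sy$ is $y_{Ds}$. Hence
\[
y_{Ds}=(t+t^{-1})y_D .
\]
If $As>A$, then the choice $D=As$ gives $y_A=0$, which is false. So $As<A$, and the choice $D=A$ gives $y_{As}\ne0$.
In particular $As$ is dominant.

Since $A\in W_l\cdot A^+$, there are $u\in W$ and $\nu\in X$ such that $A=u\cdot C+l\nu$ and such that the alcoves $As$ with
$s\in S^+$ are the $us_\alpha\cdot C+l\nu$ with $\alpha$ simple. As all of these lie below $A$, we have $u\alpha\in R^+$ for all
simple $\alpha$, i.e., $u=1$. As all of them are dominant, we have $\langle\nu,\alpha^\vee\rangle\ge1$ for all simple $\alpha$.
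Thus $A=A^++l(\nu-\rho)$ with $\nu-\rho\in X^+$. This gives $d(A)\ge d(A^+)$, a contradiction.
\end{proof}

From now on $m$ denotes the integer for which the unique composition factor $L_q(A^+)$ of $T_q(A^+)$ lies in $\soc_mT_q(A^+)$.

\begin{prop}\label{base}
The element $x=t^{-m}\ch_tT_q(A^+)$ solves \eqref{system}, and $T_q(A^+)$ is $m$-balanced.
\end{prop}

\begin{proof}
No $\theta_s$ with $s\in S^+$ kills $\soc T_q(A^+)=L_q(A^-)$, so $x$ solves \eqref{system} by Corollary \ref{eigen}.
Then so do $\bar x$ and $y=x-\bar x$. We have $x_{A^+}=1$, and by (L1) all other $x_A$ with $d(A)\ge d(A^+)$ vanish.
Hence $y=0$ by Lemma \ref{unique}.
\end{proof}

\subsection{Rigidity}

\begin{thm}\label{main}
For every $A\in\cA^{++}$ the module $T_q(A)$ is rigid. Its Loewy length is $2m-1$, independently of $A$.
\end{thm}

\begin{proof}
By Lemma \ref{criterion} it suffices to show that $T_q(A)$ is $m$-balanced. We use induction on $d(A)$. The case $A=A^+$ is
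Proposition \ref{base}. Otherwise some wall of $A$ separates $A$ from $A^+$. Crossing it we find $s\in S_l$ with $As<A$ and
$As\in\cA^{++}$. Put $P=T_q(As)$.

By (L1) and Lemma \ref{triang} the projective module $\theta_sP$ has $L_q(A)$ as a composition factor, and it has no factor $L_q(B)$
with $d(B)>d(A)$. So $T_q(A)$ is a summand of $\theta_sP$, by Proposition \ref{proj} and (L1). Since $L_q(A)$ does not occur
in $P$, we have $[\theta_sP]\ne2[P]$. Corollary \ref{eigen}, specialized at $t=1$, therefore shows that $\theta_s(\soc P)=0$.

Now Proposition \ref{socle} gives $\ch_t\theta_sP=\Theta_s\ch_tP$. By induction $P$ is $m$-balanced, and $\Theta_s$ commutes
with $x\mapsto\bar x$. Hence the selfdual module $\theta_sP$ is $m$-balanced. By Lemma \ref{criterion} so is its summand $T_q(A)$.
\end{proof}

\subsection{Loewy length}
The value of $m$ played no role above. We determine it for completeness.

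\begin{prop}
We have $m=N+1$. Hence every non-zero projective module in $\cB_\lambda$ is rigid of Loewy length $2N+1$.
\end{prop}

\begin{proof}
A reduced expression for $w_0$ gives dominant alcoves $A^+=A_0>A_1>\dots>A_N=A^-$ with $A_i=A_{i-1}s_i$ and $s_i\in S^+$.
Let $x$ be as in Proposition \ref{base}. Comparing coefficients of $[L_q(A_{i-1})]$ in $\Theta_{s_i}x=(t+t^{-1})x$, we see from
Lemma \ref{triang} that $x_{A_i}\le(t+t^{-1})x_{A_{i-1}}$ coefficientwise. So $x_{A^-}\le(t+t^{-1})^N$. The socle of $T_q(A^+)$
contributes $t^{1-m}$ to $x_{A^-}$, and thus $m\le N+1$.

Next consider $\eta:\nabla_q(A_{i-1})\to\theta_{s_i}\nabla_q(A_{i-1})$. It kills the socle, because $\theta_{s_i}L_q(A_{i-1})=0$.
Its composite with the surjection onto $\nabla_q(A_{i-1})$ in Proposition \ref{transl} is a scalar, and so must be zero. Hence
$\eta$ defines a map $\varphi_i:\nabla_q(A_{i-1})\to\nabla_q(A_i)$. As $\eta$ vanishes on $\Ker\varphi_i$, we have
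$\theta_{s_i}\Ker\varphi_i=0$, so $L_q(A^-)$ does not occur in $\Ker\varphi_i$. It does occur in $\nabla_q(A^+)$, which is a quotient
of $T_q(A^+)$. Therefore $\varphi_N\cdots\varphi_1\ne0$. Since each $\varphi_i$ kills the socle, this forces
$ll(\nabla_q(A^+))\ge N+1$. The dual module $\Delta_q(A^+)$ is the submodule of $T_q(A^+)$ generated by the highest weight space,
so it lies in $\soc^mT_q(A^+)$. Thus $m\ge N+1$.
\end{proof}

\section{An example in type $B_2$}

Proposition \ref{socle} applies to non-projective modules as well, and it can be compared with the computations
in \cite[Section 5]{AK}. We use the numbering of alcoves and reflections given there, and we write $[r]$ for the class of $L_q(r)$.
According to \cite[5.6]{AK},
\[
\ch_tT_q(7)=(t+t^5)[3]+(t^2+t^4)([2]+[4]+[5])+t^3(2[3]+[7]).
\]
The functor $\theta_{s_2}$ kills $L_q(3)$ and $L_q(4)$. The middle layers of $\theta_{s_2}L_q(r)$ for $r=2,5,7$ have classes
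$[1]+[3]$, $[3]+[6]$ and $[4]+[9]$. Proposition \ref{socle} therefore gives
\begin{align*}
\ch_t\theta_{s_2}T_q(7)={}&(t+t^5)([2]+[5])+(t^2+t^4)([1]+2[3]+[6]+[7])\\
&+t^3(2[2]+[4]+2[5]+[9]).
\end{align*}
These are the socle layers of $T_q(9)$ found in \cite[5.8]{AK}.

The example also shows that rigidity need not survive a wall crossing when the hypothesis on the socle fails. The functor
$\theta_{s_0}$ does not kill the submodule $L_q(5)$ of the rigid module $T_q(9)$, and $\theta_{s_0}T_q(9)$ has the non-rigid
summand $T_q(12)$, see \cite[5.9]{AK}.

\end{document}
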